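\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An integral equation for the contact-line singularity]{An integral-equation approach to the contact-line singularity in thin-film flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Belgacem, Gnann, and Kuehn showed that source-type self-similar solutions of the thin-film equation have convergent expansions at the contact line, for zero contact angle and mobility exponents $n<3/2$, and for nonzero dynamic contact angle and all $n<3$. We give a short proof of their three main theorems, including existence and uniqueness, that uses neither invariant manifolds nor shooting. After magnification near the contact line, the profile solves an integral equation with small data. This equation is a contraction both on continuous functions and on power series in two variables, and the two fixed points agree. One estimate covers resonant and non-resonant exponents. We also show that the logarithmic term is present at every resonance.
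\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note concerns solutions of the thin-film equation that start from a point mass,
\begin{subequations}\label{source}
\begin{align}
\partial_t h+\partial_z\left(h^n\partial_z^3h\right)&=0 \quad\mbox{in } \{h>0\},\\
h(t,\cdot)&\to M\delta_0\quad\mbox{as } t\searrow0.
\end{align}
\end{subequations}
Here $h=h(t,z)$ is the thickness of a viscous droplet of mass $M>0$, and the \emph{mobility exponent} $n\in(0,3)$ encodes the slip law at the substrate. The equation degenerates at the \emph{contact line} $\partial\{h>0\}$, where solutions are usually not smooth. The singularity is most easily examined for the self-similar solutions
\begin{equation}\label{ansatz}
h(t,z)=t^{-\frac1{n+4}}H(Z),\qquad Z=t^{-\frac1{n+4}}z.
\end{equation}

\medskip

For zero contact angle, Bernis, Peletier, and Williams \cite{bpw} established existence and uniqueness of even profiles $H$ and found their leading-order behavior. Giacomelli, Gnann, and Otto \cite{ggo} proved for $3/2<n<3$ that the correction to the leading order is analytic in two powers of the distance to the contact line. Ben Belgacem, Gnann, and Kuehn \cite{bgk} then treated $0<n<3/2$ with zero contact angle and $0<n<3$ with nonzero dynamic contact angle. In the latter case they identified the \emph{resonant} exponents $n=3-1/m$, $m\in\N$, at which logarithms enter.

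Related expansions are known for time-dependent solutions in partial wetting \cite{k11,k15}, for traveling waves \cite{gw}, and for droplets under gravity \cite{mt}. Existence and uniqueness of profiles with prescribed mass and nonzero contact angle go back to Bertsch, Dal Passo, Davis, and Giacomelli \cite[Th.~2.1]{bddg}; see the account in \cite[\S2]{ggp}.

\medskip

Our purpose is to prove the main theorems of \cite{bgk} by elementary means. Informally, they say the following:
\begin{itemize}
\item For zero contact angle and $n<3/2$, the profile is a parabola times an analytic function of two powers of the distance $x$ to the contact line (Theorem~\ref{th:zero}).
\item For nonzero contact angle and non-resonant $n$, it is a linear function times an analytic function of $x$ and $x^{3-n}$ (Theorem~\ref{th:nonres}).
\item For resonant $n$, the first of these two variables is replaced by $x\log x$ (Theorem~\ref{th:res}).
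\item In each case the profile exists and is unique.
\end{itemize}
Beyond calculus, we use only the Arzel\`a--Ascoli theorem and the fixed-point theorems of Banach and Schauder. The extension to higher dimensions in the appendix of \cite{bgk} is not considered here.

\medskip

Section~\ref{sec:trafo} turns the profile equation into an integral equation. The theorems are stated, and the method is compared with earlier work, in Section~\ref{sec:results}. We derive the expansions in Section~\ref{sec:local} and prove existence and uniqueness in Section~\ref{sec:global}. These last two sections are independent of each other.

\section{Transformations}\label{sec:trafo}
For an even profile with compact support, inserting \eqref{ansatz} into \eqref{source} and integrating once gives $H^{n-1}H'''=Z/(n+4)$. A rescaling and a shift put the left contact point at $x=0$ and the center of the droplet at $x=1$. The result is the problem studied in \cite{bgk},
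\begin{subequations}\label{problem}
\begin{align}
H^{n-1}H'''&=-1+x\quad\mbox{for } x\in(0,1),\label{ode}\\
(H,H')&=(0,\theta)\quad\mbox{at } x=0,\\
H'&=0\quad\mbox{at } x=1.
\end{align}
\end{subequations}
A \emph{solution} is a function $H\in C^1([0,1])\cap C^3((0,1))$ that is positive in $(0,1)$ and satisfies \eqref{problem}. Throughout, we are in one of two cases:
\[
\theta=0,\quad 0<n<\tfrac32,\quad \gamma:=2,\qquad\mbox{or}\qquad \theta>0,\quad 0<n<3,\quad \gamma:=1.
\]
In both of them $\beta:=3-\gamma n$ is positive. We begin by factoring off the leading order.

\begin{lemma}\label{lem:lead}
Every solution has the form $H=x^\gamma F$ with $F$ continuous and positive on $[0,1]$. If $\theta>0$, then $F(0)=\theta$. If $\theta=0$, then $H\in C^2([0,1])$ and $F(0)=H''(0)/2=:\kappa$.
\end{lemma}
\begin{proof}
Since $H'''<0$, the function $H'$ is strictly concave. It is non-negative at both endpoints, hence positive in $(0,1)$. So $H>0$ on $(0,1]$, which settles the case $\theta>0$. If $\theta=0$, concavity gives $H'(x)\ge2H'(\frac12)x$ for $x\le\frac12$, and so $H\ge cx^2$ on $[0,1]$ for some $c>0$. As $H$ is also bounded, \eqref{ode} yields $|H'''|\le C(1+x^{2-2n})$. This is integrable because $n<3/2$. Thus $H\in C^2([0,1])$, and $H/x^2\to H''(0)/2\ge c$ as $x\searrow0$.
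\end{proof}

Next we invert the third derivative. Let
\begin{equation}\label{kernel}
K(x,y):=\tfrac12\left(x^2(1-y)-(x-y)_+^2\right).
\end{equation}
Then $K(0,y)=0$ and $\partial_xK=\min\{x,y\}(1-\max\{x,y\})$. Consequently $0<K\le x\min\{x,y\}$ for $x\in(0,1]$ and $y\in(0,1)$. Define
\[
(Tg)(x):=\int_0^1G(x,y)g(y)\,\d y,\qquad G(x,y):=x^{-\gamma}K(x,y)\,y^{\gamma(1-n)},
\]
where $G(\cdot,y)$ is extended continuously to $x=0$.

\begin{lemma}\label{lem:green}
The operator $T$ is compact and order-preserving on $C([0,1])$, with norm at most $1/\beta$. For $g\in C([0,1])$, the function $W=x^\gamma Tg$ is the only solution in $C^1([0,1])\cap C^3((0,1))$ of
\[
W'''=-x^{\gamma(1-n)}g,\qquad W(0)=W'(0)=W'(1)=0.
\]
\end{lemma}
\begin{proof}
We have $0\le G(x,y)\le y^{\beta-1}$. By dominated convergence, $x\mapsto G(x,\cdot)$ is continuous from $[0,1]$ to $L^1(0,1)$. The first assertion follows, with compactness coming from the Arzel\`a--Ascoli theorem.

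Put $f:=x^{\gamma(1-n)}g$, so that $W=\int_0^1K(\cdot,y)f(y)\,\d y$. Since $0\le\partial_xK\le y$ and $yf(y)$ is integrable, $W'=\int_0^1\partial_xK(\cdot,y)f(y)\,\d y$ is continuous on $[0,1]$ and vanishes at both endpoints. Differentiating $W'=(1-x)\int_0^xyf\,\d y+x\int_x^1(1-y)f\,\d y$ twice gives $W'''=-f$. Finally, no nonzero polynomial of degree at most two satisfies the three boundary conditions.
\end{proof}

Apply Lemma~\ref{lem:green} to $W=H-\theta(x-x^2/2)$. Together with Lemma~\ref{lem:lead}, it shows that the solutions of \eqref{problem} are exactly the functions $H=x^\gamma F$ for which $F$ is continuous and positive on $[0,1]$ and
\begin{equation}\label{fixed}
F=\cS[F]:=\theta\left(1-\tfrac x2\right)+T\left[(1-x)F^{1-n}\right].
\end{equation}

The last transformation magnifies a given solution near the contact line. For $0<\delta<1$ let
\begin{equation}\label{zoom}
u(x):=\frac{F(\delta x)}{F(0)}-1\quad\mbox{for } x\in[0,1].
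\end{equation}
Then $u$ is continuous, $u(0)=0$, and $\max|u|\to0$ as $\delta\searrow0$. Equation \eqref{ode} becomes
\begin{equation}\label{zoomed}
(x^\gamma u)'''=-F(0)^{-n}\delta^\beta\,x^{\gamma(1-n)}(1-\delta x)(1+u)^{1-n}.
\end{equation}

\section{Main Results and Discussion}\label{sec:results}

\subsection{Notation}
We set $\N=\{1,2,\ldots\}$, write $\norm{\cdot}_\infty$ for the norm of $C([0,1])$, and read $x\log x$ as $0$ at $x=0$. ``For $0\le x\ll1$'' means ``on some interval $[0,x_0]$ with $x_0>0$''.

\subsection{Main Results}
The following statements contain Theorems~3.1--3.3 of \cite{bgk}. In each of them, $v=v(x_1,x_2)$ is real-analytic near the origin, with $v(0,0)=0$ and $v\not\equiv0$.

\begin{theorem}\label{th:zero}
Let $\theta=0$, $0<n<3/2$, and $\beta=3-2n$. Problem \eqref{problem} has exactly one solution, and
\begin{equation}\label{exp_zero}
H=\kappa x^2\left(1+v\left(\kappa^{-n}x^{\beta+1},\kappa^{-n}x^\beta\right)\right)\quad\mbox{for } 0\le x\ll1
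\end{equation}
with a constant $\kappa=\kappa(n)>0$. The function $v$ does not depend on $\kappa$, and
\begin{equation}\label{coeff_zero}
\partial_{x_1}v(0,0)=\frac1{(\beta+1)(\beta+2)(\beta+3)},\qquad
\partial_{x_2}v(0,0)=-\frac1{\beta(\beta+1)(\beta+2)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:nonres}
Let $\theta>0$, $0<n<3$, and $\beta=3-n$, and assume $1/\beta\notin\N$. Problem \eqref{problem} has exactly one solution, and
\begin{equation}\label{exp_nonres}
H=\theta x\left(1+v\left(x,x^\beta\right)\right)\quad\mbox{for } 0\le x\ll1.
\end{equation}
If $n\ne1$, every such $v$ depends on both variables.
\end{theorem}

For $n=1$ the solution is the polynomial $\theta(x-\frac12x^2)+\frac1{24}x^2(2-x)^2$. Here too $v$ can be chosen to depend on both variables, namely $v=((4-12\theta)x_1-4x_2+x_1x_2)/(24\theta)$.

\begin{theorem}\label{th:res}
Let $\theta>0$, $n=3-1/m$ with $m\in\N$, and $\beta=1/m$. Problem \eqref{problem} has exactly one solution, and
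\begin{equation}\label{exp_res}
H=\theta x\left(1+v\left(x\log x,x^\beta\right)\right)\quad\mbox{for } 0\le x\ll1.
\end{equation}
The function $v$ depends on both variables, and $(-1)^m\partial_{x_1}v(0,0)>0$.
\end{theorem}

The last inequality shows that the logarithm occurs at every resonance. In \cite{bgk} its coefficient is computed for $n=5/2$.

\subsection{Discussion}
The proof in \cite{bgk} starts from five-dimensional dynamical systems and their analytic invariant manifolds. For $\theta=0$ it also relies on asymptotics from \cite{bpw,t}. For $\theta>0$ it solves the equation on the unstable manifold in three unfolded variables, one of which carries a shooting parameter, and the resonant case needs its own coefficient recursion. Existence then requires overshoot and undershoot estimates for extreme values of that parameter.

Two observations make these steps unnecessary. First, we expand a solution that is already given, and regard it on $[0,\delta]$ as the solution of a two-point problem. The free parameter is then replaced by the slope $H'(\delta)$, which is automatically close to $\theta$. Second, the dilations $x\mapsto rx$ with $r\le1$ do not increase the $\ell^1$-norm of a series in $x\log x$ and $x^{1/m}$, because $r(1-\log r)\le1$. One integral therefore bounds $T$ on all but finitely many monomials. The remaining ones are pure powers, and a resonance reduces to $\int\d x/x=\log x$.

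\medskip

Several ingredients are borrowed. Treating two functions of $x$ as independent variables and contracting in a space of analytic functions is the idea of \cite{ggo}. The resonant variables and the use of $\ell^1$-norms are taken from \cite{bgk}. Fixed-point and implicit-function proofs of convergence for generalized series are familiar in ODE theory; see for instance \cite{gg}. Combining a Green's function with a fixed-point theorem is an established way to construct thin-film profiles \cite{bp,fb,im}. Our uniqueness proof for $n\ge1$ is that of \cite[\S6]{bpw} and \cite[\S5.2]{bgk}, and for $n<1$ it is Krasnosel'ski\u{\i}'s scaling argument for concave operators \cite{kr}. All of these arguments are given in full below.

\section{Local analysis at the contact line}\label{sec:local}
In this section $H$ is any solution of \eqref{problem}, and $u$ is given by \eqref{zoom}.

\subsection{Setup}
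Let $\cA$ be the Banach algebra of real power series
\[
w=\sum_{k,\ell\ge0}w_{k\ell}\,x_1^kx_2^\ell\qquad\mbox{with}\qquad\norm{w}:=\sum_{k,\ell\ge0}|w_{k\ell}|<\infty.
\]
Its elements are continuous on $[-1,1]^2$ and analytic in the interior. For a continuous curve $\xi\colon[0,1]\to[-1,1]^2$, the map $w\mapsto w\circ\xi$ is an algebra homomorphism from $\cA$ to $C([0,1])$ with $\norm{w\circ\xi}_\infty\le\norm{w}$. We say that a bounded linear operator $\hat L$ on $\cA$ \emph{lifts} a bounded linear operator $L$ on $C([0,1])$ along $\xi$ if
\[
(\hat Lw)\circ\xi=L(w\circ\xi)\quad\mbox{for all } w\in\cA.
\]

\begin{lemma}\label{lem:transfer}
There is $\eta=\eta(n)>0$ with the following property. If $a\in\cA$ and $\norm{a},\norm{\hat L}\le\eta$, then
\[
\hat v=a+\hat L\left[(1+\hat v)^{1-n}\right]
\]
has exactly one solution $\hat v\in\cA$ with $\norm{\hat v}\le\frac12$. Suppose also that $\hat L$ lifts $L$ along $\xi$, that $\norm{L}\le\eta$, and that $u\in C([0,1])$ satisfies
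\[
u=a\circ\xi+L\left[(1+u)^{1-n}\right],\qquad\norm{u}_\infty\le\tfrac12.
\]
Then $u=\hat v\circ\xi$.
\end{lemma}
\begin{proof}
In either algebra, $(1+w)^{1-n}$ is given by the binomial series on the closed ball of radius $\frac12$. On this ball, its norm and its Lipschitz constant are at most $C:=1+\sum_{j\ge1}j\left|\binom{1-n}{j}\right|2^{1-j}$. With $\eta:=1/(2+2C)$, the right-hand side of each equation is a contraction of the respective ball into itself. So each equation has exactly one solution there. Composing the first equation with $\xi$ shows that $\hat v\circ\xi$ solves the second.
\end{proof}

\subsection{Zero contact angles}
\begin{proposition}\label{prop:zero}
If $\theta=0$, then \eqref{exp_zero} and \eqref{coeff_zero} hold with an analytic function $v$ that vanishes at the origin and is independent of $\kappa$.
\end{proposition}
\begin{proof}
Set $\eps:=\beta\eta$ and $\xi(x):=\eps^{-1}\kappa^{-n}\left((\delta x)^{\beta+1},(\delta x)^\beta\right)$. Choose $\delta$ so small that $\xi$ takes values in $[0,1]^2$ and $\norm{u}_\infty\le\frac12$. By Lemma~\ref{lem:lead}, $x^2u$ and its first two derivatives vanish at $x=0$. Taylor's formula and \eqref{zoomed} therefore give $u=L[(1+u)^{1-n}]$, where
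\[
(Lg)(x):=\frac\eps2\int_0^1(1-r)^2\left(r^{\beta+1}\xi_1(x)-r^\beta\xi_2(x)\right)g(rx)\,\frac{\d r}r.
\]
Since $\xi(rx)=(r^{\beta+1}\xi_1(x),r^\beta\xi_2(x))$, this operator is lifted along $\xi$ by
\[
\hat Lw:=\frac\eps2\int_0^1(1-r)^2\left(r^{\beta+1}x_1-r^\beta x_2\right)w\left(r^{\beta+1}x_1,r^\beta x_2\right)\frac{\d r}r,
\]
the integral being taken coefficientwise. Both operators have norm at most $\eps\int_0^1r^{\beta-1}\,\d r=\eta$. Lemma~\ref{lem:transfer} with $a=0$ yields $u=\hat v\circ\xi$. This is \eqref{exp_zero} for $x\le\delta$, with $v(x_1,x_2):=\hat v(x_1/\eps,x_2/\eps)$.

Neither $\kappa$ nor $\delta$ occurs in $\hat L$, so they do not occur in $v$. Because $\hat L$ raises degrees by one, $\hat v$ has no constant term and its linear part is $\hat L[1]$. Now \eqref{coeff_zero} follows from $\frac12\int_0^1(1-r)^2r^{\lambda-1}\,\d r=1/(\lambda(\lambda+1)(\lambda+2))$.
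\end{proof}

The same proof, with the same $v$, applies to every local solution of \eqref{ode} that is $C^2$ up to $x=0$ and has $H(0)=H'(0)=0$ and $H''(0)=2\kappa>0$.

\subsection{Nonzero dynamic contact angles: fixed-point problem}
Now let $\theta>0$, so that $\gamma=1$ and $1-n=\beta-2$. We define a curve $\xi$, a monomial $\omega$, and polynomial maps $\phi_r$ for $r>0$ by
\[
\begin{array}{llll}
\xi(x):=(x,x^\beta), & \omega:=x_1, & \phi_r:=(rx_1,\,r^\beta x_2) & \mbox{if } 1/\beta\notin\N,\\[1ex]
\xi(x):=(x\log x,x^\beta), & \omega:=x_2^m, & \phi_r:=(rx_1+(r\log r)x_2^m,\,r^\beta x_2) & \mbox{if } 1/\beta=m\in\N.
\end{array}
\]
In both cases $\xi$ maps $[0,1]$ into $[-1,1]^2$, and
\begin{equation}\label{flow}
\xi(0)=(0,0),\qquad\omega(\xi(x))=x,\qquad\xi(rx)=\phi_r(\xi(x)).
\end{equation}

\begin{lemma}\label{lem:lift}
The operator $T$ has a lift $\hat T$ along $\xi$.
\end{lemma}
\begin{proof}
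It suffices to find, for each monomial $w=x_1^kx_2^\ell$, a polynomial $\hat Tw$ with $(\hat Tw)\circ\xi=T(w\circ\xi)$ whose norm is bounded independently of $k$ and $\ell$. Then $\hat T$ extends to $\cA$ by linearity and continuity. Write $g:=w\circ\xi$.

Suppose first that $k\ge1$ or $\beta\ell\ge1$. For $0<r\le1$, the components of $\phi_r$ have norms at most $r(1-\log r)\le1$ and $r^\beta$, respectively. Since $g(r)=(w\circ\phi_r)(\xi(1))$, we get
\begin{equation}\label{dilation}
|g(r)|\le\norm{w\circ\phi_r}\le\left(r(1-\log r)\right)^kr^{\beta\ell}\le r(1-\log r).
\end{equation}
In particular $y^{\beta-2}g(y)$ is integrable, and we may integrate the two terms of \eqref{kernel} separately. Substituting $y=r$ in the first and $y=rx$ in the second gives
\[
(Tg)(x)=\frac12\int_0^1\left((1-r)\,g(r)\,x-(1-r)^2\,x^\beta g(rx)\right)r^{\beta-2}\,\d r.
\]
By \eqref{flow} we can take
\[
\hat Tw:=\frac12\int_0^1\left((1-r)\,g(r)\,\omega-(1-r)^2\,x_2\cdot(w\circ\phi_r)\right)r^{\beta-2}\,\d r,
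\]
and \eqref{dilation} gives $\norm{\hat Tw}\le\int_0^1r^{\beta-1}(1-\log r)\,\d r=\beta^{-1}+\beta^{-2}$.

Only finitely many monomials remain, namely $w=x_2^\ell$ with $\beta\ell<1$. Put $\lambda:=\beta(\ell+1)$, so that $x^{1-n}g=x^{\lambda-2}$. By Lemma~\ref{lem:green},
\[
Tg=\frac1{\lambda(\lambda-1)}\left(\frac x2-\frac{x^\lambda}{\lambda+1}\right)\quad\mbox{if }\lambda\ne1,\qquad
Tg=\frac x4-\frac{x\log x}2\quad\mbox{if }\lambda=1.
\]
To obtain $\hat Tw$, replace $x$ by $\omega$, $x^\lambda$ by $x_2^{\ell+1}$, and $x\log x$ by $x_1$. The last replacement is legitimate because $\lambda=1$ implies $1/\beta\in\N$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $\theta>0$, then $H=\theta x(1+v(\xi(x)))$ for $0\le x\ll1$, with an analytic function $v$ that vanishes at the origin. That is, \eqref{exp_nonres} or \eqref{exp_res} holds, respectively.
\end{proposition}
\begin{proof}
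The function $xu=H(\delta x)/(\theta\delta)-x$ and its derivative vanish at $x=0$. Its derivative at $x=1$ is $\sigma:=H'(\delta)/\theta-1$, which tends to zero with $\delta$. Lemma~\ref{lem:green} applied to $xu-\sigma x^2/2$, together with \eqref{zoomed}, gives
\[
u=\frac\sigma2\,x+L\left[(1+u)^{1-n}\right],\qquad Lg:=\theta^{-n}\delta^\beta\,T[(1-\delta x)g].
\]
The operator $L$ is lifted by $\hat Lw:=\theta^{-n}\delta^\beta\,\hat T[(1-\delta\omega)w]$, and $\sigma x/2=a\circ\xi$ for $a:=\sigma\omega/2$. All of $\norm{a}$, $\norm{L}$, $\norm{\hat L}$, and $\norm{u}_\infty$ tend to zero as $\delta\searrow0$. For small $\delta$, Lemma~\ref{lem:transfer} thus yields $u=\hat v\circ\xi$, and $\hat v(0,0)=u(0)=0$. By \eqref{flow}, for $x\le\delta$ we have
\[
\frac{H(x)}{\theta x}-1=u(x/\delta)=\hat v\left(\phi_{1/\delta}(\xi(x))\right).
\]
Since $\phi_{1/\delta}$ is a polynomial map fixing the origin, $v:=\hat v\circ\phi_{1/\delta}$ has the required properties.
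\end{proof}

\subsection{Nonzero dynamic contact angles: resonances}
It remains to compare coefficients.

\begin{proposition}\label{prop:nontrivial}
Let $v$ be any function as in Proposition~\ref{prop:nonzero}. Then $v\not\equiv0$, and $v$ depends on both variables if $n\ne1$. If $\beta=1/m$ with $m\in\N$, then $(-1)^m\partial_{x_1}v(0,0)>0$.
\end{proposition}
\begin{proof}
With $U:=v\circ\xi$, $D:=x\frac{\d}{\d x}$, $q(\zeta):=\zeta(\zeta^2-1)$, and $s:=-\theta^{-n}x^\beta$, equation \eqref{ode} reads
\begin{equation}\label{euler}
q(D)U=s(1-x)(1+U)^{1-n}.
\end{equation}
Hence $v\not\equiv0$.

Let $1/\beta\notin\N$. If $v$ were independent of $x_1$, then $U$ and $q(D)U$ would be analytic in $s$ and vanish at $s=0$. By \eqref{euler}, $x$ would be analytic in $x^\beta$, which requires $1/\beta\in\N$. If $v$ is independent of $x_2$, then \eqref{euler} shows that $x^\beta$ is analytic in $x$. This forces $\beta=2$, that is, $n=1$.

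Now let $\beta=1/m$ and $\Lambda:=\partial_{x_1}v(0,0)$. Write
\[
U=-P(s)+\Lambda x\log x+R\circ\xi,\qquad P(s)=\sum_{j=1}^mp_js^j,
\]
where $R$ lies in the ideal generated by $x_1^2$, $x_1x_2$, and $x_2^{m+1}$. Elements of this ideal are $o(x)$ along $\xi$. The ideal is preserved by $D$, which acts as $(x_1+x_2^m)\partial_{x_1}+\beta x_2\partial_{x_2}$. Since $q(D)(x\log x)=2x$, equation \eqref{euler} gives
\[
-\sum_{j=1}^mq(j/m)p_js^j+2\Lambda x=s(1-P(s))^{1-n}+o(x).
\]
Expand $(1-P(s))^{1-n}=\sum_jc_js^j$ and use $x=(-\theta^ns)^m$ and $q(1)=0$. We obtain
\begin{equation}\label{recursion}
-q(j/m)\,p_j=c_{j-1}\quad\mbox{for } 1\le j<m,\qquad 2(-1)^m\theta^{nm}\Lambda=c_{m-1}.
\end{equation}
Here $c_0=1$, and $-q(j/m)>0$ for $1\le j<m$. As $n>1$, all coefficients of $(1-P)^{1-n}$ as a series in $P$ are positive. So $p_1,\ldots,p_j>0$ implies $c_j>0$. By induction $c_{m-1}>0$, which proves $(-1)^m\Lambda>0$.

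For $m\ge2$, the inequality $p_1>0$ shows that $v$ also depends on $x_2$. For $m=1$, suppose that $v=\Lambda x_1+Ax_1^2+\ldots$ is a function of $x_1$ alone. Multiplying \eqref{euler} by $1+U$ gives
\[
2\Lambda x+6Ax^2\log^2x+(22A+2\Lambda^2)x^2\log x+\cO(x^2)=\theta^{-2}(x^2-x).
\]
Then $A=\Lambda=0$, a contradiction.
\end{proof}

For example, $n=5/2$ gives $p_1=8/3$, $c_1=4$, and $\Lambda=2\theta^{-5}$. (The arXiv version of \cite{bgk} prints this coefficient with the opposite sign.)

\section{Global solutions}\label{sec:global}

\subsection{Existence for zero and nonzero dynamic contact angles}
We use Schauder's theorem in the following form \cite[Cor.~11.2]{gt}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.

\begin{proposition}\label{prop:exist}
Problem \eqref{problem} has a solution.
\end{proposition}
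\begin{proof}
For $0<\mu<B$, the map $\cS$ from \eqref{fixed} is continuous on $\{F\in C([0,1]):\mu\le F\le B\}$, and its range is relatively compact by Lemma~\ref{lem:green}. We only need to choose $\mu$ and $B$ so that this set is invariant.

If $\theta>0$, take $\mu=\theta/2$. Then
\[
\mu\le\cS[F]\le\theta+\beta^{-1}\max\left\{\mu^{1-n},B^{1-n}\right\},
\]
and the right-hand side is at most $B$ for large $B$, because $n>0$.

If $\theta=0$, take $\mu=1/B$. The kernel $G$ is positive on $[0,1]\times(0,1)$, since $G(0,y)=\frac12(1-y)y^{2-2n}$. Hence $c:=\min T[1-x]>0$, and
\[
cB^{-|1-n|}\le\cS[F]\le\beta^{-1}B^{|1-n|}.
\]
As $|1-n|<1$, both bounds lie in $[1/B,B]$ for large $B$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
Problem \eqref{problem} has at most one solution.
\end{proposition}
\begin{proof}
Let $H_i=x^\gamma F_i$, $i=1,2$, be solutions.

Suppose $n<1$. If the solutions differ, label them so that $\lambda:=\max F_1/F_2>1$; the maximum exists by Lemma~\ref{lem:lead}. Then \eqref{fixed} gives $F_1=\cS[F_1]\le\lambda^{1-n}\cS[F_2]=\lambda^{1-n}F_2$. This contradicts the definition of $\lambda$.

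Suppose $n\ge1$. Put $W:=H_1-H_2$ and $\Phi:=WW''-\frac12(W')^2$. Then
\[
\Phi'=WW'''=(1-x)(H_1-H_2)\left(H_2^{1-n}-H_1^{1-n}\right)\ge0.
\]
Since $W'(0)=0$, for each $x\in(0,1)$ there is $y\in(0,x)$ with $W''(y)=W'(x)/x$. As $W(0)=0$ as well, $|W(y)W''(y)|\le|W'(x)|\,|W(y)|/y\to0$ for $x\searrow0$. So $\Phi\to0$ along a sequence tending to $0$, and monotonicity gives $\Phi\ge0$. Therefore
\[
(WW')'=\Phi+\tfrac32(W')^2\ge0.
\]
The function $WW'$ vanishes at both endpoints, so it vanishes identically. Thus $W^2\equiv W(0)^2=0$.
\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:unique} give existence and uniqueness in all three theorems. The remaining assertions of Theorem~\ref{th:zero} follow from Proposition~\ref{prop:zero}, and those of Theorems~\ref{th:nonres} and~\ref{th:res} from Propositions~\ref{prop:nonzero} and~\ref{prop:nontrivial}.

\end{document}
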